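\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

{\large
\begin{center}
Existential monadic second order logic feels the double jump
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\kern 1 cm

\begin{center}
{\bf Abstract}
\end{center}

We prove that, for every constant $c>1$, the binomial random graph $G(n,c/n)$ does not obey the existential monadic second order convergence law. Together with known results, this shows that the law holds if and only if $c\leq 1$. Our sentence has one monadic variable, and it only asks for a set that satisfies a local constraint at every vertex. Depending on a residue of $\lfloor\log_2 n\rfloor$, its probability comes as close to $0$ and to $1$ as we prescribe.

\kern 1 cm

\section{Introduction}

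A first order (FO) sentence about graphs is built from vertex variables, the relations $\sim$ (adjacency) and $=$, connectives and quantifiers. A monadic second order (MSO) sentence may also quantify over sets of vertices. It is {\it existential} (EMSO) if it has the form
$$
\phi=\exists X_1\ldots\exists X_m\,\,\varphi(X_1,\ldots,X_m)
$$
with a FO formula $\varphi$; see~\cite{Libkin}. We call $\phi$ {\it local} if $\varphi=\forall x\,\psi$, where all the quantifiers of $\psi$ range over a ball of a fixed radius around $x$. So a local sentence says that a locally checkable labelling problem~\cite{NS} has a solution. The property of being $k$-colourable is an example.\\

Let $G(n,p)$ be the random graph on $V_n=\{1,\ldots,n\}$ whose edges appear independently with probability $p$. It {\it obeys the convergence law} for a language if ${\sf P}(G(n,p)\models\phi)$ has a limit for every sentence $\phi$ of this language. It {\it obeys the zero-one law} if all these limits belong to $\{0,1\}$. We write a.a.s.\ for `with probability tending to $1$'. The FO zero-one law for $G(n,\frac12)$ is due to Glebskii, Kogan, Liogon'kii and Talanov~\cite{Glebskii} and to Fagin~\cite{Fagin}. For the same graph, the convergence law was disproved for MSO by Kaufmann and Shelah~\cite{KS} and for EMSO by Le Bars~\cite{LeBars}. Two FO variables suffice for the latter, whatever the constant $p\in(0,1)$~\cite{PZ,AZ}.

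For $p=n^{-\alpha}$ with $\alpha\in(0,1)$, the FO zero-one law holds exactly when $\alpha$ is irrational~\cite{SS88}, while the MSO convergence law always fails~\cite{Tyszk}. Egorova and Zhukovskii~\cite{EZ} proved that the EMSO convergence law fails as well. They find in the random graph large subgraphs with many short cycles, whose shape can be verified by a FO formula.

This paper is about $p=c/n$, where the giant component appears as $c$ passes $1$. The FO convergence law holds for every $c$~\cite{Lynch,SS94}, and FO logic does not notice this transition. Shelah and Spencer~\cite{SS94} showed that MSO logic does: its convergence law holds for $c<1$ and fails for $c>1$. (It also holds for $c=1$, a result of \L uczak that we quote from~\cite[Section 1]{EZ}.) Their sentence encodes arithmetic by long paths. It repeatedly uses the relation `$x$ and $y$ are joined by a path inside a given set', and so it is not existential.

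This is a real obstacle. In $G(n,c/n)$, the short cycles are few and far apart, so the subgraphs of~\cite{EZ} are absent. Their subdivisions are present, but an EMSO sentence cannot check which end of a long path is joined to which. Indeed, switching two distant edges with the same coloured neighbourhoods does not change the truth value of a FO formula~\cite{FSV}. To the best of our knowledge, it was not known for any $c>1$ whether the EMSO convergence law holds. We show that it fails for every $c>1$, even for local sentences with one monadic variable. Natural local problems, such as $k$-colourability, are expected to have a limiting probability for all $c$ except for a threshold value (cf.~\cite{AF}). Our result shows that no theorem of this kind covers all local problems.\\

We close the introduction with the limits of the result. The sentence depends on an interval containing $c$ and on how close to $0$ and $1$ its probability should come. The proof does not cover the ranges $np\to 1$ and $1\ll np\leq n^{o(1)}$.

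\section{The non-convergence result}

\begin{theorem}
Let $1<c_1\leq c_2$ and $\varepsilon>0$. There exist a local EMSO sentence $\phi$ with 1 monadic variable and integers $M>M'>0$ with the following property. If $c_1\leq np\leq c_2$, then, for all large enough $n$,
\begin{enumerate}
\item ${\sf P}(G(n,p)\models\phi)\geq 1-\varepsilon$ whenever $\lfloor\log_2 n\rfloor\equiv 0\pmod M$;
\item ${\sf P}(G(n,p)\models\phi)\leq\varepsilon$ whenever $\lfloor\log_2 n\rfloor\equiv M'\pmod M$.
\end{enumerate}
\label{main}
\end{theorem}

Together with the positive results for $c\leq 1$ quoted above, this gives a complete answer for constant average degree.

\begin{corollary}
Let $c>0$. The random graph $G(n,c/n)$ obeys the EMSO convergence law if and only if $c\leq 1$.
\end{corollary}

Here is the plan of the proof. As in~\cite{EZ}, we squeeze a size between two thresholds. In~\cite{EZ}, the thresholds differ by a constant factor and the admissible sizes grow geometrically. We can only compare cardinalities by linear inequalities. So our admissible sizes form an arithmetic progression, and the two thresholds have to agree {\it up to an additive constant}.

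One threshold should come from an object that cannot be too short, and the other from an object that cannot be too long. In $G(n,c/n)$ itself, a shortest path between two short cycles has length about $\ln n/\ln c$, and a longest path of vertices of degree $2$ has length about $\ln n/(c-\ln c)$. The ratio of these numbers is irrational for all but countably many $c$, so they are of no use. The main idea is to pass to a structure in which the rates of growth do not depend on $c$.

In Section~\ref{hub}, we define by local formulas a multigraph $H$ of bounded degree inside $G(n,p)$. Its half-edges are ordered at each vertex, they are paired uniformly at random, and they carry independent fair bits. The kernel of $H$ can be certified locally. In the kernel, we allow a walk exactly two continuations at each step. Then a shortest walk between two short cycles has length $\log_2 n+O(1)$. If we allow only one continuation, then a longest walk that sees only the bit $1$ also has length $\log_2 n+O(1)$. Our sentence says, roughly, that a multiple of $M$ fits between these two lengths. It compares them by means of bounded flows, which exist because the kernel is an expander. This is done in Section~\ref{nonconv}.

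\subsection{The auxiliary multigraph}
\label{hub}

\subsubsection{The construction}

Fix integers $q\geq 2$, $s\geq 2q$ and $R\geq 1$, and let $G$ be a graph. A {\it leaf} is a vertex of degree $1$. A vertex is {\it thin} if it has exactly two neighbours that are not leaves and at most one neighbour that is a leaf. In particular, a vertex of degree at least $4$ is not thin.

Consider the subgraph induced on the thin vertices. A component of this subgraph is a {\it link} if it is a path $u_1\ldots u_su'_s\ldots u'_1$ such that exactly one vertex $u_i$ and exactly one vertex $u'_{i'}$ are adjacent to leaves, and $i,i'\leq 2q$. The halves $(u_1,\ldots,u_s)$ and $(u'_1,\ldots,u'_s)$ of a link are called {\it plugs}, and they are {\it mates} of each other. The plug $(u_1,\ldots,u_s)$ has
\begin{itemize}
\item the {\it colour} $\lceil i/2\rceil\in\{1,\ldots,q\}$ and the {\it bit} $i\bmod 2$;
\item the {\it anchor}, which is the neighbour of $u_1$ that is neither a leaf nor $u_2$.
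\end{itemize}
Anchors are not thin. Plugs of colour $q$ are called {\it hubs}.

Let $G^{\circ}$ be obtained from $G$ by deleting the vertices of all links. The {\it distance} between two plugs is the distance between their anchors in $G^{\circ}$. A plug $x$ of colour $j<q$ is {\it attached} to a hub $h$ if the following three conditions hold:
\begin{itemize}
\item the distance between $x$ and $h$ is at most $R$;
\item every other hub is strictly farther from $x$ than $h$ is;
\item every other plug of colour $j$ is strictly farther from $h$ than $x$ is.
\end{itemize}
A plug is attached to at most one hub, and a hub has at most one attached plug of each colour.

The vertices of the multigraph $H=H(G)$ are the hubs. Its edges are the links in which both plugs are attached. Such an edge joins the hubs to which its plugs are attached, and these two plugs are its {\it darts} (half-edges). Loops and multiple edges are allowed. All the degrees of $H$ are at most $\Delta:=q-1$, and the darts at each vertex are linearly ordered by their colours. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges.

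\begin{lemma}
Let $1<c_1\leq c_2$. There is $q$ such that, for every large enough $s$, there is $R$ with the following properties. Let $c_1\leq np\leq c_2$ and $H=H(G(n,p))$.
\begin{enumerate}
\item Condition on the set of hubs, the set of darts, and the hub and the colour of every dart. Then the darts are paired into edges uniformly at random. Their bits are fair, independent of each other and independent of the pairing.
\item A.a.s.\ $e(H)\geq 2v(H)$ and $e(H)\geq 2^{-6c_2s}n$.
\end{enumerate}
\label{L1}
\end{lemma}

\subsubsection{Proof of Lemma~\ref{L1}}

\noindent 1. The edges $u_su'_s$ form a perfect matching on the last vertices of the plugs. Consider two operations on graphs: replacing this matching by any other perfect matching on the same vertices, and moving the leaf of a plug from $u_{2j-1}$ to $u_{2j}$ or back. They preserve the number of edges, the set of leaves and the set of thin vertices. They also preserve the set of plugs, their anchors and colours, and the graph $G^{\circ}$.

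Thus the graphs on $V_n$ split into classes. All graphs of a class have the same probability and the same attachments, and a member of the class is specified by an arbitrary matching and arbitrary bits. Condition on the class, on the set of darts, and on the mates of all the plugs that are not darts. Every pairing of the darts and every choice of bits remain possible and equally likely. Averaging gives the first statement.

\medskip

\noindent 2. By passing to subsequences, we may assume that $np\to c\in[c_1,c_2]$. Set
$$
\beta=13^{-4},\quad \rho=\frac{\beta^2(c_1-1)^2}{16c_2^3},\quad q=\left\lceil\frac{20}{\rho^2}\right\rceil,\quad R=\left\lceil\frac{c_2(2s+2)}{\ln c_1}\right\rceil.
$$

We use two elementary counts. First, take a fixed labelled tree with $t$ edges and $f$ specified vertices. The expected number of its embeddings in which the specified vertices have no further neighbours is
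\begin{equation}
(1+o(1))\,nc^te^{-cf}.
\label{trees}
\end{equation}
If we also ask each of four unspecified vertices to have at least three neighbours outside the copy, then (\ref{trees}) is multiplied by ${\sf P}(\mathrm{Pois}(c)\geq 3)^4>\beta$. Second, the expected number of connected subgraphs of bounded size that contain a cycle is $O(1)$.

An {\it arm} of colour $j$ at a vertex $a$ consists of a path $au_1\ldots u_su'_s\ldots u'_1a'$ and two more vertices, adjacent to $u_i$ and $u'_{i'}$ respectively, where $\lceil i/2\rceil=j$ and $i'\leq 2q$. We require that its $2s+2$ vertices other than $a,a'$ have no further neighbours. If the {\it ends} $a,a'$ have degrees at least $4$, then $(u_1,\ldots,u_s)$ is a plug of colour $j$ with anchor $a$. Conversely, every plug gives an arm at its anchor, unless it has the same anchor as its mate.

There are $4q$ choices of $(i,i')$. So adding an arm of a given colour at a given vertex of a tree multiplies (\ref{trees}) by
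$$
\eta=4qc\,(ce^{-c})^{2s+2},\qquad\text{where}\quad e^{-c_2(2s+2)}\leq\eta\leq 4qc_2e^{-2s}.
$$
In particular, the expected number of plugs of each colour is at most $(1+o(1))\eta n$.

Let $r$ be the largest integer such that
\begin{equation}
\eta c^r\left(\frac{c}{c-1}\right)^2\leq\frac{\beta}{8}.
\label{radius}
\end{equation}
For large $s$ we have $1\leq r\leq R$. By the maximality of $r$, we have $\frac{\beta}{2}\eta c^r\geq\rho$.

Fix $j<q$. A {\it bridge} consists of a path $P$ of length $r$ from a vertex $a$ to a vertex $b$, an arm of colour $j$ at $a$ and an arm of colour $q$ at $b$. These three parts should be otherwise disjoint, and the four ends of the arms should have degrees at least $4$. The two arms give a plug $x$ with anchor $a$ and a hub $h$ with anchor $b$. Set $\mu=n\eta^2c^r$. The expected number of bridges is at least $(\beta-o(1))\mu$. We discard bridges in four steps.

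\begin{itemize}
\item[(i)] The ball of radius $2R+2s+2$ around $a$ contains a cycle. The expected number of such bridges is $O(1)$.

\item[(ii)] The path $P$ meets a link. Since $a$ and $b$ have degrees at least $4$, the path then contains the whole link. There are at most $r$ positions for the link and $4q^2$ positions for its two leaves. By (\ref{trees}), we discard in expectation at most
$$
(1+o(1))\,\mu\cdot 4q^2rc^2e^{-c(2s+2)}
$$
bridges. For large $s$, this is less than $\beta\mu/8$.

\item[(iii)] There is a hub $h'\neq h$ at distance at most $r$ from $x$. Let $P'$ be a shortest path in $G^{\circ}$ from $a$ to the anchor of $h'$. As there are no cycles nearby, $P'$ follows $P$ for some $t\leq r$ steps and then makes $t'\leq r-t$ steps outside the bridge. For the same reason, $h'$ is not the mate of $x$ or of $h$, and the arm of $h'$ meets the bridge and $P'$ only in the last vertex of $P'$. By (\ref{trees}) and (\ref{radius}), we discard in expectation at most
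$$
(1+o(1))\,\mu\eta\sum_{t=0}^r\sum_{t'=0}^{r-t}c^{t'}\leq\left(\frac{\beta}{8}+o(1)\right)\mu
$$
bridges.

\item[(iv)] There is a plug $x'\neq x$ of colour $j$ at distance at most $r$ from $h$. This case is symmetric to (iii).
\end{itemize}

For large $n$, the expected number of the remaining bridges is at least $\beta\mu/2\geq\rho\eta n$. In each of them, $x$ is attached to $h$. Moreover, $x$ determines $h$ and $P$, and hence the bridge. So the expected number of attached plugs of colour $j$ is at least $\rho\eta n$.

The numbers of hubs, of plugs and of attached plugs are numbers of vertices whose ball of a fixed radius has a certain property. Every such number is a.a.s.\ within $o(n)$ of its expectation, since $G(n,p)$ converges locally in probability~\cite[Chapter 2]{Hofstad}. Hence, a.a.s., there are at most $(1+o(1))\eta n$ hubs, $m\leq(1+o(1))q\eta n$ plugs, and $m'\geq(\rho q/2-o(1))\eta n$ attached plugs.

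Given the class from the first part of the proof, the matching of the plugs is uniform. By Chebyshev's inequality, a.a.s.
$$
e(H)=(1+o(1))\frac{(m')^2}{2m}\geq(1-o(1))\frac{\rho^2q}{8}\,\eta n\geq\left(\frac52-o(1)\right)\eta n.
$$
Since $\eta\geq e^{-c_2(2s+2)}\geq 2^{-6c_2s}$, both inequalities follow. \hfill$\square$

\subsection{Non-convergence}
\label{nonconv}

\subsubsection{The kernel}

Let $H$ be a multigraph in which the darts at each vertex are linearly ordered and every dart carries a bit. Its {\it core} is what remains after repeatedly deleting vertices of degree at most $1$. A {\it kernel vertex} is a vertex having degree at least $3$ in the core. Let $\Omega$ be the set of darts of the core at kernel vertices, and let $N=|\Omega|$.

Leave a kernel vertex by a dart $x\in\Omega$ and follow the core through vertices of degree $2$. We arrive at a kernel vertex by a dart, which we denote by $\bar x$. The pairs $\{x,\bar x\}$ are the edges of the {\it kernel}. We call the kernel an {\it expander} if every set of kernel vertices carrying $t\leq N/2$ darts of $\Omega$ is joined to its complement by at least $t/200$ kernel edges.

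Let $\sigma$ be the permutation of $\Omega$ that shifts the darts of $\Omega$ at each kernel vertex cyclically, in their order. The darts $x,\sigma x,\sigma^2x$ are always distinct. We need the following objects.

\begin{itemize}
\item {\it Distances.} Let $D$ be the digraph on $\Omega$ with the arcs $x\to\sigma\bar x$ and $x\to\sigma^2\bar x$. Let $d(x,y)$ be the length of a shortest directed path in $D$ from $x$ to $\bar y$.

\item {\it Sources and targets.} Fix $k\geq 3$. Let $S$ be the set of all $x\in\Omega$ such that some cycle of $H$ of length $k$ passes through the vertex of $x$ and does not use $x$. Define $T$ in the same way with cycles of length $k+1$.

\item {\it Runs.} Let $\tau$ be the permutation $x\mapsto\sigma\bar x$. A {\it run} of length $\ell$ is a sequence $x,\tau x,\ldots,\tau^{\ell-1}x$ of distinct darts, all with bit $1$. Let $L$ be the maximum length of a run. Let $F$ be the total length of those cycles of $\tau$ in which all the bits equal $1$.
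\end{itemize}

\subsubsection{The sentence}

Fix positive integers $B$ and $K$, and set
$$
M=8B^2K,\qquad M'=4BK.
$$
A {\it weighting} of $H$ consists of functions $f_1,f_2,g,w:\Omega\to\{0,\ldots,B\}$ and $z:\Omega\to\{0,1\}$ satisfying conditions (\ref{flow})--(\ref{global}) below. For every $x\in\Omega$, we require that
\begin{equation}
f_1(x)+f_2(x)+g(x)={\bf 1}_S(x)+f_1\left(\overline{\sigma^{-1}x}\right)+f_2\left(\overline{\sigma^{-2}x}\right),
\label{flow}
\end{equation}
\begin{equation}
g(\bar x)=0\ \text{ unless }x\in T,\qquad w(x)=0\ \text{ unless the bit of $x$ is $1$}.
\label{support}
\end{equation}
Think of $f_i(x)$ as a flow along the arc $x\to\sigma^i\bar x$. Then (\ref{flow}) says that every source emits one unit, and that $x$ absorbs $g(x)$ units. Set
$$
\Phi=\sum_{x\in\Omega}(f_1(x)+f_2(x)),\qquad W=\sum_{x\in\Omega}w(x),\qquad Z=\sum_{x\in\Omega}z(x),
$$
$$
U=\sum_{x\in\Omega}\max\{0,w(\tau x)-w(x)\}.
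$$
The last requirement is that
\begin{equation}
U\leq|S|,\qquad \Phi\leq MZ+K|S|,\qquad MZ\leq W+K|S|.
\label{global}
\end{equation}

\begin{lemma}
Let $2^s\geq(1000M)^{15}$. There is a local EMSO sentence $\phi$ with 1 monadic variable such that the following holds for every graph $G$ and $H=H(G)$.
\begin{enumerate}
\item If $G\models\phi$, then $H$ has a weighting.
\item Suppose that the kernel is an expander, and that $H$ has a weighting in which the two sides of each inequality in (\ref{global}) differ by at most $N$. Then $G\models\phi$.
\end{enumerate}
\label{L2}
\end{lemma}

\noindent{\it Proof.} We describe a labelling of the darts of $H$ that is subject to local conditions only. After that, we translate it into a sentence about $G$.

\medskip

{\bf The core.} Every edge of $H$ is either {\it marked} or {\it directed}. In the first case both its darts are marked, and in the second case exactly one of them is outgoing. We require that a vertex with a marked dart has at least two marked darts and no outgoing darts, and that every other vertex has at most one outgoing dart. Such a labelling always exists: mark the core, and direct every other edge away from the vertex with which it is deleted.

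Conversely, take any such labelling. The marked edges lie in the core. Let $E'$ be the set of unmarked edges of the core, and let $V'$ be the set of vertices of the core without marked darts. Every edge of $E'$ goes out of a vertex of $V'$, so $|E'|\leq|V'|$. On the other hand, every vertex of $V'$ carries at least two darts of $E'$. Hence every vertex of $V'$ carries exactly two such darts, and no other vertex carries any. So $E'$ is a union of components of the core that are cycles. Therefore the kernel vertices are exactly the vertices with at least three marked darts, and $\Omega$, $\sigma$ and $x\mapsto\bar x$ are correctly determined by the marks.

\medskip

{\bf The inequalities.} The three inequalities in (\ref{global}) have the form $\sum_{x\in\Omega}t_i(x)\geq 0$, where
\begin{align*}
t_1(x)&={\bf 1}_S(x)-\max\{0,w(\sigma x)-w(\bar x)\},\\
t_2(x)&=Mz(x)+K{\bf 1}_S(x)-f_1(x)-f_2(x),\\
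t_3(x)&=w(x)+K{\bf 1}_S(x)-Mz(x).
\end{align*}
For $i=1,2,3$, we replace the $i$-th inequality by the existence of a function $z_i:\Omega\to\{0,1\}$ and an integer function $\xi_i:\Omega\to[-400M,400M]$ such that
\begin{equation}
\xi_i(\bar x)=-\xi_i(x),\qquad\sum_{x\text{ at }v}\xi_i(x)=\sum_{x\text{ at }v}(t_i(x)-z_i(x))
\label{div}
\end{equation}
for all $x\in\Omega$ and all kernel vertices $v$. Summing (\ref{div}) over $v$ gives $\sum_x t_i(x)=\sum_x z_i(x)\geq 0$.

Conversely, let $0\leq\sum_x t_i(x)\leq N$, and let the kernel be an expander. Choose $z_i$ with the same sum as $t_i$. Note that $|t_i-z_i|\leq 2M$. Consider a partition of the kernel vertices into two parts, the lighter of which carries $t$ darts. The sum of $t_i-z_i$ over either part is at most $2Mt$ in absolute value. This is at most $400M$ times the number of edges between the parts. By the integral max-flow min-cut theorem, $\xi_i$ exists.

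\medskip

{\bf Long edges.} Let $\lambda(x)$ be the tuple of the values of $f_1,f_2,g,w,z,z_i,\xi_i$ at $x\in\Omega$. Conditions (\ref{flow}), (\ref{support}) and (\ref{div}) can be checked at the kernel vertices, provided that the vertex of $x$ knows $\lambda(\bar x)$ as well as $\lambda(x)$. To this end, every marked dart gets an ordered pair of tuples. We require that the two darts of a marked edge have the same pair in opposite orders. We require the same of the two marked darts at a vertex that has exactly two of them. If the first entry at every $x\in\Omega$ is taken to be $\lambda(x)$, then these rules force the second entry to be $\lambda(\bar x)$. They can be satisfied for every $\lambda$.

\medskip

{\bf Translation.} There are at most $16(B+1)^4(800M+1)^3\leq(1000M)^7$ tuples, and hence at most $(1000M)^{15}\leq 2^s$ labels. So the label of a dart $(u_1,\ldots,u_s)$ can be encoded by the set $\{i:u_i\in X\}$, where $X$ is a single set of vertices of $G$.

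Plugs, their mates, colours and bits, and the relation of being attached are all defined by FO formulas with quantifiers of bounded range. The conditions at a vertex of $H$, including membership in $S$ and $T$, involve only its ball of radius $k+1$ in $H$. This ball contains a bounded number of darts. Hence there is a FO formula $\psi(X,x)$, with quantifiers ranging over a ball of a fixed radius around $x$, that says: `if $x$ is the first vertex of a hub, then $X$ encodes labels of the darts of this hub, and all the above conditions hold at this hub'. Take $\phi=\exists X\,\forall x\,\psi(X,x)$. \hfill$\square$

\medskip

It remains to know the typical values of the parameters of the kernel.

\begin{lemma}
For every $\Delta$ and $\varepsilon>0$, there are positive integers $k\geq 3$, $B$, $K_0$ and $e_0$ with the following property. Fix $v$ vertices carrying $2e$ darts in total, where $e\geq\max\{2v,e_0\}$. Suppose that every vertex carries at most $\Delta$ darts, and that they are linearly ordered. Let $H$ be obtained by pairing the darts uniformly at random and giving them independent fair bits. Then $N\geq e$, and, with probability at least $1-\varepsilon$,
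\begin{enumerate}
\item the kernel is an expander;
\item $1\leq|S|\leq B$ and $T\neq\varnothing$;
\item $|d(x,y)-\log_2N|\leq K_0$ for all $x\in S$ and $y\in T$;
\item $|L-\log_2N|\leq K_0$ and $F\leq K_0$.
\end{enumerate}
\label{L3}
\end{lemma}

Let us derive Theorem~\ref{main} from the three lemmas. Take $q$ from Lemma~\ref{L1}. Take $k,B,K_0$ from Lemma~\ref{L3} applied to $\Delta=q-1$ and $\varepsilon/2$. None of these numbers depends on $s$. Set $K=K_0+\lceil 6c_2s\rceil+1$. Then $M$ grows linearly with $s$, so we can fix $s$ large enough for both Lemma~\ref{L1} and Lemma~\ref{L2}. This determines $R$, $M$, $M'$ and $\phi$.

Write $\Lambda=\lfloor\log_2n\rfloor$. Clearly, $N\leq n$. By Lemmas~\ref{L1} and~\ref{L3}, for large $n$, the following holds with probability at least $1-\varepsilon$: the kernel is an expander, $N\geq 2^{-6c_2s}n$, $1\leq|S|\leq B$, $T\neq\varnothing$, and
$$
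|d(x,y)-\Lambda|\leq K\ \text{ for all }x\in S,\,y\in T,\qquad|L-\Lambda|\leq K,\qquad F\leq K.
$$
Assume that this event occurs.\\

Let $\Lambda\equiv 0\pmod M$. Fix $y\in T$, and send one unit of flow from every $x\in S$ to $\bar y$ along a shortest path of $D$. This defines $f_1,f_2,g$, with $\Phi\leq|S|(\Lambda+K)$. Let $w=|S|$ on one longest run and $w=0$ elsewhere. Then $U\leq|S|$ and $W\geq|S|(\Lambda-K)$. Finally, choose $z$ with $MZ=|S|\Lambda$. We get a weighting in which both sides of each inequality in (\ref{global}) are $O(\log n)$. By Lemma~\ref{L2}, $G(n,p)\models\phi$.\\

Now let $\Lambda\equiv M'\pmod M$, and suppose that $G(n,p)\models\phi$. By Lemma~\ref{L2}, there is a weighting. By (\ref{flow}) and (\ref{support}), the flow decomposes into directed cycles and $|S|$ directed paths. One path starts at each source, and each path ends at some $\bar y$ with $y\in T$. Hence $\Phi\geq|S|(\Lambda-K)$.

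For every $i\in\{1,\ldots,B\}$, the set $\{x:w(x)\geq i\}$ splits into whole cycles of $\tau$ and maximal segments of other cycles. These segments are runs, and their total number over all $i$ equals $U$. Hence
$$
W\leq UL+BF\leq|S|(\Lambda+K)+BK.
$$
Together with (\ref{global}), these two bounds give
$$
\bigl|MZ-|S|\Lambda\bigr|\leq 3BK.
$$
But $|S|\Lambda\equiv|S|M'\pmod M$, and $4BK\leq|S|M'\leq M/2$. So $|S|\Lambda$ is at distance at least $4BK$ from every multiple of $M$. This contradiction proves Theorem~\ref{main}.

\subsubsection{Proof of Lemma~\ref{L3}}

The four estimates adapt classical arguments. Those for expansion are in~\cite{Bol88,BKW}, those for short cycles in~\cite{Bol80}, those for distances in~\cite{BF}, and those for runs in~\cite{ER}. It is also known that typical distances in such models fluctuate periodically in $\log n$~\cite{HHM}. Below, $o(1)$ refers to $e\to\infty$, with $\Delta$, $k$ and $K_0$ fixed.

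Deleting a vertex of degree at most $1$ decreases neither $e-v$ nor $e-2v$. So the core has average degree at least $4$. Moreover, if $d_1,d_2,\ldots$ are the degrees in the core, then
$$
N\geq\sum_i(d_i-2)\geq 2(e-v)\geq e.
$$

Condition on the set of darts of the core and on the pairing of all the other darts. This determines $\Omega$, $N$ and $\sigma$. Any re-pairing of the darts of the core leaves the deletion process unchanged, so the pairing of these darts is uniform. Its distribution is invariant under all permutations of $\Omega$. Hence $x\mapsto\bar x$ is a uniformly random pairing of $\Omega$. The bits are independent of all this.

\medskip

\noindent 1. Let $\mathrm{Ent}(u)=-u\ln u-(1-u)\ln(1-u)$. For $1\leq t\leq N/2$, set $I_t=N\,\mathrm{Ent}(t/N)$. Then $I_t\geq t$ and $I_t\geq t\ln(N/t)$.

There are at most $N/3$ kernel vertices, and a set carrying $t$ darts has at most $t/3$ of them. So there are at most $e^{I_t/3}$ such sets. Suppose that fewer than $t/200$ of the $t$ darts are paired outside the set. They can be chosen in at most $e^{t\,\mathrm{Ent}(1/200)}\leq e^{0.04I_t}$ ways. The remaining $t'\geq 0.995t$ darts are paired among themselves. This is impossible for odd $t'$, and for even $t'$ it has probability
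$$
\binom{N/2}{t'/2}\bigg/\binom{N}{t'}\leq\binom{N/2}{t'/2}^{-1}=O(\sqrt t)\,e^{-I_{t'}/2}=O(\sqrt t)\,e^{-0.49I_t},
$$
by Stirling's formula and the concavity of $\mathrm{Ent}$. Since $0.49-0.04-1/3>0.1$, the probability that the kernel is not an expander is at most
$$
\sum_{1\leq t\leq N/2}O(\sqrt t)\,(t/N)^{t/10}=o(1).
$$

\noindent 2. All cycles of $H$ lie in the core. Let $\nu=\sum_i d_i(d_i-1)/\sum_i d_i$. The average degree of the core is at least $4$, so $3\leq\nu\leq\Delta$. Fix $j\geq 3$, and let $C_j$ be the number of cycles of length $j$. We use the standard moment estimates for a uniform pairing with bounded degrees~\cite{Bol80}, \cite[Section 2.4]{Bol}:
$$
{\sf E}C_j=(1+o(1))\frac{\nu^j}{2j},\qquad{\sf Var}\,C_j=(1+o(1))\,{\sf E}C_j.
$$
By the same computation, a.a.s.\ no two cycles of length at most $j$ share a vertex. Also, the expected number of cycles of length $j$ without kernel vertices is at most $\frac{1}{2j}+o(1)$.

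So the probability that no cycle of length $j$ contains a kernel vertex is at most $2j3^{-j}+\frac{1}{2j}+o(1)$. A kernel vertex on a cycle carries a dart of $\Omega$ that the cycle does not use. Thus we can fix $k$ such that $S$ and $T$ are both non-empty with probability at least $1-\varepsilon/8$. Since $|S|\leq k\Delta C_k$, Markov's inequality gives $B$ such that ${\sf P}(|S|>B)\leq\varepsilon/8$.

\medskip

\noindent 3. Consider quadruples $(Q,Q',x,y)$ of the following kind. Here $Q$ and $Q'$ are vertex-disjoint potential cycles of the core (that is, sets of pairs of darts) of lengths $k$ and $k+1$. The dart $x\in\Omega$ lies at a vertex of $Q$ and is not used by $Q$, and $y\in\Omega$ is related to $Q'$ in the same way. A.a.s.\ every pair in $S\times T$ comes from such a quadruple with $Q$ and $Q'$ present. The expected number of quadruples with $Q$ and $Q'$ present is at most $\Delta^{2k+3}$. So it is enough to prove that, for $K_0\geq 4$,
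\begin{equation}
{\sf P}\left(|d(x,y)-\log_2N|>K_0\,\middle|\,Q,Q'\text{ are present}\right)\leq 4(k+1)\Delta 2^{-K_0}+e^{-2^{K_0-5}}+o(1).
\label{dist}
\end{equation}
Under this condition, the darts of $\Omega$ used by $Q$ are paired among themselves in the kernel, and so are those used by $Q'$. By symmetry, the pairing of the other $N-O(1)$ darts of $\Omega$ is uniform. We reveal it pair by pair.\\

{\it The lower bound.} Let $\ell=\lfloor\log_2N-K_0\rfloor$. Perform a breadth-first search in $D$ from $x$, revealing $\bar u$ for every $u$ at distance at most $\ell$ from $x$. This takes fewer than $2^{\ell+1}$ steps, and more than $N/2$ darts stay unpaired. If $d(x,y)\leq\ell$, then the search arrives at a vertex of $Q'$. The first such arrival uses a newly revealed pair. At each step, this has probability at most $(k+1)\Delta/(N/2)$. We get the first term in (\ref{dist}).\\

{\it The upper bound.} Let $a=\lfloor(\log_2N+K_0)/2\rfloor$. We grow two binary trees of darts with roots $x$ and $y$. The children of a dart $u$ are $\sigma\bar u,\sigma^2\bar u$ in the first tree, and $\sigma^{-1}\bar u,\sigma^{-2}\bar u$ in the second tree. If $u'$ is a child of $u$ in the second tree, then $\overline{u'}\to\bar u$ is an arc of $D$. Consequently, if a dart at level $a$ of the first tree is paired with a dart at level $a$ of the second tree, then $d(x,y)\leq 2a\leq\log_2N+K_0$.

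We process the levels $0,\ldots,a-1$ in this order, each of them in both trees. A step reveals $\bar u$ for one dart $u$. The step is {\it bad} if $\bar u$ lies at a vertex of $Q\cup Q'$ or at a vertex met earlier. In this case, $u$ gets no children, and $\bar u$ is removed from the trees if it belongs to one of them. A step that is not bad produces two unpaired children at a new vertex.

At level $i$, there are at most $2^{i+1}$ steps, and each of them is bad with probability $O(2^i/N)$. A bad step at level $i$ costs at most $2\cdot 2^{a-i}$ darts of level $a$. So the expected number of darts lost at level $a$ is
$$
\sum_{i<a}O\left(2^i\cdot\frac{2^i}{N}\cdot 2^{a-i}\right)=O(4^a/N)=O(1).
$$
Therefore, a.a.s.\ each tree has at least $2^{a-1}$ darts at level $a$, and all of them are still unpaired.

Now reveal the partners of these darts of the first tree one by one, until a partner lies at level $a$ of the second tree. A failed attempt uses at most two darts of the first tree and none of the second. So we have at least $2^{a-2}$ attempts, and each succeeds with probability at least $2^{a-1}/N$. All of them fail with probability at most $\exp(-2^{2a-3}/N)\leq\exp(-2^{K_0-5})$. This proves (\ref{dist}). For large $K_0$, the third statement fails with probability at most $\varepsilon/8+o(1)$.

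\medskip

\noindent 4. Fix $x\in\Omega$ and reveal the pairing along $x,\tau x,\tau^2x,\ldots$. As long as every partner lies at a new vertex, the sequence does not return to $x$. Hence
\begin{equation}
{\sf P}(\text{the cycle of $\tau$ containing $x$ has length at most }j)\leq\frac{2\Delta j^2}{N}.
\label{faces}
\end{equation}
(For $j\leq N/4$, each of the first $j$ steps returns to an old vertex with probability at most $2\Delta j/N$. For larger $j$ the bound is trivial.) It follows that
$$
{\sf E}F\leq\sum_{j\geq 1}2\Delta j^22^{-j}=12\Delta,
$$
and so ${\sf P}(F>K_0)\leq 12\Delta/K_0$. By the union bound, ${\sf P}(L>\log_2N+K_0)\leq 2^{-K_0}$.

Let $\ell=\lceil\log_2N-K_0\rceil$. By (\ref{faces}), a.a.s.\ at least $N/2$ darts lie in cycles of $\tau$ of length greater than $\ell$. Fix such a $\tau$. For each of these darts $x$, consider the event that $\tau^{-1}x$ has bit $0$ and $x,\tau x,\ldots,\tau^{\ell-1}x$ have bit $1$. It has probability $2^{-\ell-1}$. Any two of these events are either independent or mutually exclusive, so the variance of the number of events that occur is at most its expectation. By Chebyshev's inequality,
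$$
{\sf P}(L<\ell)\leq\frac{2^{\ell+2}}{N}+o(1)\leq 2^{3-K_0}+o(1).
$$
For large $K_0$, the fourth statement fails with probability at most $\varepsilon/8+o(1)$.\\

In total, the probability of failure is at most $\varepsilon/2+o(1)$. All the estimates are uniform over the degree sequences and over our conditioning, so it remains to take $e_0$ large enough. \hfill$\square$

\end{document}
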